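\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage[margin=3cm]{geometry}

\newcommand{\E}{\mathbb{E}}
\newcommand{\prob}{\mathbb{P}}
\newcommand{\UH}{\mathbb{H}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\SLE}{SLE}
\renewcommand{\epsilon}{\varepsilon}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\title{A short proof of the multifractal boundary spectrum for $\SLE_\kappa(\rho)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle
\begin{abstract}
We give a short proof of Schoug's formula for the almost sure Hausdorff dimension of the set of boundary points that an $\SLE_\kappa(\rho)$ curve hits at a given generalized angle. When time is measured by the harmonic measure of a boundary interval, the stopping times of different points are ordered, and the two-point estimate reduces to optional stopping and one deterministic integral. No coupling with the Gaussian free field is used. The formula was proved by Schoug for $\kappa\leq 4$; the argument here gives it for every $\kappa>0$.
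\end{abstract}

\section{Introduction}
Let $\kappa>0$ and $\rho>-2$, and let $B$ be a standard Brownian motion. The $\SLE_\kappa(\rho)$ curve with force point $0^+$ is the curve $\eta$ in $\overline{\UH}$ that generates the Loewner chain
\begin{align}\label{eq:loewner}
    \partial_t g_t(z)=\frac{2}{g_t(z)-W_t},\qquad g_0(z)=z,
\end{align}
where the driving function $W$ and the image $O\geq W$ of the force point satisfy
\begin{align}\label{eq:driver}
    dW_t=\sqrt{\kappa}\,dB_t+\frac{\rho\,dt}{W_t-O_t},\qquad dO_t=\frac{2\,dt}{O_t-W_t},\qquad W_0=O_0=0.
\end{align}
The curve meets $(0,\infty)$ when $\rho<\frac{\kappa}{2}-2$. The dimension of the intersection was found in \cite{AS08,SZ10} for $\rho=0$ and in \cite{MW17} for general $\rho$; see also \cite{WW15}.

Alberts, Binder and Viklund \cite{ABV16} sorted the points of this intersection by the rate at which $g_t'$ decays as the curve approaches them. This rate plays the role of a hitting angle. For $x>0$, put $\tau_s(x)=\inf\{t\geq0:\dist(x,\eta([0,t]))\leq e^{-s}\}$, and for $\beta>0$, put
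\begin{align*}
    V_\beta&=\Big\{x>0:\ \tau_s(x)<\infty\text{ for all }s>0,\ \ \lim_{s\to\infty}\frac1s\log g_{\tau_s(x)}'(x)=-\beta\Big\},\\
    d(\beta)&=1-\frac{\beta}{\kappa}\left(\frac{\kappa-2\rho}{4}-\frac{1+\rho/2+2\beta}{\beta}\right)^2.
\end{align*}
We prove the following, with the usual convention $\dim_H\emptyset=0$.

\begin{thm}\label{main}
Let $\kappa>0$, $\rho\in(-2,\frac{\kappa}{2}-2)$ and $\beta>0$. If $d(\beta)\geq0$, then almost surely
\begin{align*}
    \dim_H V_\beta=d(\beta).
\end{align*}
If $d(\beta)<0$, then $V_\beta$ is almost surely empty.
\end{thm}

For $\kappa\leq4$, the set $\{\beta>0:d(\beta)\geq0\}$ is a compact interval $[\beta_-,\beta_+]$, and the first assertion is the main theorem of Schoug \cite[Theorem 1.1]{Sch20}. That paper conjectures the formula for $\kappa>4$. For $\kappa>4$ and $\rho=0$, it was proved in \cite{ABV16} on the part of the spectrum where $d$ increases, and \cite{Sch20} notes that this method also handles the increasing part for other $\rho$. Our proof makes no distinction between these cases.

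The main difficulty in both papers is a two-point estimate. In \cite{ABV16} it is obtained by going through the ways in which the curve can approach two points. In \cite{Sch20} it is obtained from a sequence of merging flow lines of the Gaussian free field at each point. We replace these arguments by a change of clock. Both papers run the clock at $x$ by the conformal radius seen from $x$. We run it by $g_t(x)-O_t$, which is a constant multiple of the harmonic measure from infinity of the interval between the curve and $x$. With this choice, if $x<y$, then the clock at $x$ is always ahead of the clock at $y$, and the ratio of their speeds is explicit. If the curve approaches $x$ at the prescribed rate, the clock at $y$ essentially stops once the curve is within distance $y-x$ of $x$. This deterministic fact gives the two-point estimate.

The paper is arranged as follows. Section \ref{prel} introduces the clock and the one-point martingale. Section \ref{one} proves the one-point estimate by a last exit argument, in place of the invariant densities used in \cite{ABV16,Sch20}. Section \ref{two} contains the two-point estimate, and Section \ref{dimsec} deduces the theorem. Apart from the existence of the curve, we use only textbook facts about Loewner chains, conformal maps, stochastic calculus and Hausdorff dimension.

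Several ingredients come from earlier work. The martingale is one of those of Schramm and Wilson \cite{SW05}. It is the one used in \cite{ABV16,Sch20}, as are the processes $\delta$ and $Q$ below; see also \cite{Law15}. The strategy of weighting by this martingale and restricting to an event that is typical for the weighted measure is taken from the same papers, which follow Lawler \cite{Law09}. Schramm and Zhou \cite[Section 2.2]{SZ10} used optional stopping to evaluate a product of two boundary martingales at the earlier of two stopping times, and then applied an explicit two-point martingale. We bound one of the factors pathwise instead, in the spirit of the truncated second moment argument for Gaussian multiplicative chaos in \cite{Ber17}. To our knowledge, the use of the ordered clocks to obtain such a bound is new.

Throughout, $\kappa$, $\rho$ and $\beta$ are fixed as in Theorem \ref{main}. Constants $C$ may change from line to line, and depend only on these three parameters and on any indicated subscript. We drop the argument $x$ when only one point is involved.

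\section{Preliminaries}\label{prel}
We use the parameters
\begin{align*}
    a=1+\frac{\rho}{2},\qquad b=2+\frac{\rho}{2}-\frac{\kappa}{4},\qquad q=\frac{1}{1+\beta},\qquad \mu=\frac{2}{\kappa}\Big(b+\frac{a}{\beta}\Big),\qquad \theta=\frac{\kappa\beta\mu^2}{4}.
\end{align*}
Then $a>0$, $0<q<1$, $\theta\geq0$ and $d(\beta)=1-\theta$. The signs of $b$ and $\mu$ will not matter.

\subsection{$\SLE_\kappa(\rho)$ processes}
The system \eqref{eq:driver} is solved as follows. Let $X/\sqrt{\kappa}$ be the Bessel process of dimension $1+2(\rho+2)/\kappa\in(1,2)$ started from $0$ and driven by $-B$, and set $O_t=\int_0^t 2X_u^{-1}du<\infty$ and $W=O-X$. The process $X$ is recurrent, and it is an adapted function of $B$ that commutes with Brownian scaling \cite[Chapter XI]{RY99}. We write $(\mathscr{F}_t)$ for the augmented filtration of $B$.

By \cite[Theorem 1.3]{MS16}, there is almost surely a continuous curve $\eta$ such that the domain $H_t\subset\UH$ of $g_t$ is the unbounded component of $\UH\setminus\eta([0,t])$. For $x>0$, let $T_x$ be the lifetime of the solution of \eqref{eq:loewner} started from $x$, and let $r_t=\max(\eta([0,t])\cap\R)$. As for any Loewner chain generated by a curve, $t<T_x$ if and only if $x>r_t$, and $\eta([t,\infty))\subset\overline{H_t}$; see \cite[Chapter 4]{Law05}.

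For $x>0$ and $t<T_x$, define
\begin{align*}
    f_t(x)=g_t(x)-W_t,\qquad v_t(x)=g_t(x)-O_t,\qquad Q_t(x)=\frac{v_t(x)}{f_t(x)},\qquad \delta_t(x)=\frac{v_t(x)}{g_t'(x)},
\end{align*}
and
\begin{align*}
    R_t(x)=\int_0^t\frac{2\,du}{f_u(x)X_u},\qquad L_t(x)=\int_0^t\frac{2\,du}{f_u(x)^2},\qquad S_t(x)=R_t(x)-L_t(x).
\end{align*}
Since $f_t=v_t+X_t$, equations \eqref{eq:loewner} and \eqref{eq:driver} give $dv_t=-v_t\,dR_t$ and $dg_t'=-g_t'\,dL_t$. Hence
\begin{align}\label{eq:exp}
    v_t(x)=xe^{-R_t},\qquad g_t'(x)=e^{-L_t},\qquad \delta_t(x)=xe^{-S_t}.
\end{align}
In particular, all these processes are jointly continuous on $\{(t,x):t<T_x\}$. Moreover, $Q_t=1-X_t/f_t\in(0,1]$, $Q_0=1$, and
\begin{align}\label{eq:dS}
    dL_t=(1-Q_t)\,dR_t,\qquad dS_t=Q_t\,dR_t.
\end{align}
If $x<y$ and $t<T_x$, then $f_t(x)<f_t(y)$, and therefore
\begin{align}\label{eq:mono}
    Q_t(x)\leq Q_t(y),\qquad g_t'(x)\leq g_t'(y),\qquad R_t(y)\leq R_t(x).
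\end{align}

Our clock at $x$ is $R_t(x)$. It is strictly increasing, and it tends to infinity as $t\uparrow T_x$. Indeed, if $T_x<\infty$, then $v_t\leq f_t\to0$. If $T_x=\infty$, it suffices to note that $f_t\leq x+X_t$ and that $X$ spends an infinite amount of time in $[0,1]$. Thus for each $r\geq0$ there is a unique stopping time $\sigma_r(x)<T_x$ with $R_{\sigma_r(x)}(x)=r$. By \eqref{eq:mono},
\begin{align}\label{eq:order}
    \sigma_r(x)\leq\sigma_r(y)\qquad\text{whenever }x<y.
\end{align}

\subsection{Measuring distances}
The next two lemmas are deterministic, so they hold for all $x>0$ at once. The first is the standard application of Koebe's theorems.

\begin{lem}\label{koebe}
If $t<T_x$, then $\delta_t(x)\leq\dist(x,\eta([0,t]))\leq4\delta_t(x)$. If also $x\leq y\leq x+\delta_t(x)/2$, then
\begin{align*}
    g_t'(x)\leq g_t'(y)\leq12\,g_t'(x)\qquad\text{and}\qquad v_t(x)\leq v_t(y)\leq7\,v_t(x).
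\end{align*}
\end{lem}
\begin{proof}
We first check that $v_t(y)\to0$ as $y\downarrow r_t$. If $r_t=0$, this follows from $v_t(y)\leq y$. If $z=r_t>0$, then $T_z\leq t$, so $\limsup_{y\downarrow z}v_t(y)\leq v_u(z)$ for every $u<T_z$, and we let $u\uparrow T_z$.

By reflection, $g_t$ therefore maps $\Omega=H_t\cup\{\bar z:z\in H_t\}\cup(r_t,\infty)$ conformally onto $\mathbb{C}\setminus(-\infty,O_t]$. The latter domain has conformal radius $4v_t(x)$ at $g_t(x)$, so $\Omega$ has conformal radius $4\delta_t(x)$ at $x$. Since $\dist(x,\partial\Omega)=\dist(x,\eta([0,t]))$, the first claim follows from the Schwarz lemma and the Koebe $1/4$ theorem. The distortion theorem in the disc $B(x,\delta_t(x))\subset\Omega$ and \eqref{eq:mono} give the bounds on $g_t'(y)$. Integrating them gives the bounds on $v_t(y)$.
\end{proof}

\begin{lem}\label{char}
A point $x>0$ belongs to $V_\beta$ if and only if $S_t(x)/R_t(x)\to q$ as $t\uparrow T_x$.
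\end{lem}
\begin{proof}
Each of the two conditions implies that $\dist(x,\eta([0,t]))\to0$ as $t\uparrow T_x$. For the second, this holds by Lemma \ref{koebe}, because $S_t\to\infty$. For the first, it is clear if $T_x=\infty$. If $T_x<\infty$ and $x\notin\eta([0,T_x])$, then a half-disc around $x$ lies in a bounded component of $\UH\setminus\eta([0,T_x])$. The curve then stays at a positive distance from $x$ forever, so $x\notin V_\beta$.

Under either condition we thus have $\tau_s<T_x$ and $\tau_s\uparrow T_x$, and Lemma \ref{koebe} gives $S_{\tau_s}=s+O(1)$ as $s\to\infty$. So $x\in V_\beta$ is equivalent to $L_{\tau_s}/S_{\tau_s}\to\beta$. As $L$ and $S$ are increasing and $S_{\tau_{s+1}}/S_{\tau_s}\to1$, this is equivalent to $L_t/S_t\to\beta$, that is, to $S_t/R_t\to q$.
\end{proof}

We measure the deviation from the behaviour in Lemma \ref{char} by
\begin{align}\label{eq:D}
    D_t=qR_t-S_t=\int_0^t(q-Q_u)\,dR_u,\qquad \Delta_t=|D_t|+|\log Q_t|.
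\end{align}

\subsection{Local martingales and weighted measures}
For $t<T_x$, let $N_t=\sqrt{\kappa}\int_0^tf_u^{-1}dB_u$, so that $\langle N\rangle_t=\frac{\kappa}{2}L_t\leq\frac{\kappa}{2}R_t$. We have $df_t=(2/f_t+\rho/X_t)\,dt-\sqrt{\kappa}\,dB_t$, and It\^o's formula gives
\begin{align*}
    \log f_t=\log x+\Big(1-\frac{\kappa}{4}\Big)L_t+\frac{\rho}{2}R_t-N_t.
\end{align*}
Subtracting this from $\log v_t=\log x-R_t$ yields
\begin{align}\label{eq:ito}
    \log Q_t=N_t-aS_t-bL_t.
\end{align}
We use \eqref{eq:ito} to define a jointly continuous version of $N_t(x)$ for all $x$ at once, and set
\begin{align*}
    M_t=\exp\Big(\mu N_t-\frac{\kappa\mu^2}{4}L_t\Big),\qquad N_t^*=N_t-\frac{\kappa\mu}{2}L_t.
\end{align*}
Since $\kappa\mu/2=b+a/\beta$ and $L_t-\beta S_t=(1+\beta)D_t$, equation \eqref{eq:ito} becomes
\begin{align}\label{eq:key}
    \log Q_t=N_t^*+cD_t,\qquad\text{where }c=\frac{a(1+\beta)}{\beta}>0.
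\end{align}
Also, $\log M_t=\mu N_t^*+\theta L_t/\beta$ and $L_t/\beta=qR_t+D_t/\beta$. Together with \eqref{eq:key}, this shows that for all $x>0$ and $t<T_x$,
\begin{align}\label{eq:size}
    |\log M_t-\theta qR_t|\leq C\Delta_t.
\end{align}

Fix $x>0$ and $n\in\N$. Because $\langle N\rangle_{\sigma_n}\leq\kappa n/2$, Novikov's criterion shows that $(M_{t\wedge\sigma_n})_{t\geq0}$ is a uniformly integrable martingale, with $M_0=1$. Let $\prob^*=\prob^*_{x,n}$ be the probability measure with density $M_{\sigma_n}$ with respect to $\prob$. By Girsanov's theorem, $(N^*_{t\wedge\sigma_n})_{t\geq0}$ is a continuous $\prob^*$-martingale with quadratic variation $\frac{\kappa}{2}L_{t\wedge\sigma_n}\leq\frac{\kappa}{2}R_{t\wedge\sigma_n}$.

\section{One-point estimate}\label{one}
Let $\psi(r)=K(1+r)^{2/3}$, where $K$ is chosen in the next proposition and then kept fixed. Define the event
\begin{align*}
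    G_n(x)=\big\{\Delta_t(x)\leq\psi(R_t(x))\text{ for all }t\leq\sigma_n(x)\big\}
\end{align*}
and the random variable $Y_n(x)=M_{\sigma_n(x)}(x)\,1_{G_n(x)}$.

\begin{prop}\label{1PE}
There is $K<\infty$ such that $\E[Y_n(x)]\geq\frac12$ for all $x>0$ and $n\in\N$.
\end{prop}
\begin{proof}
We must show that $\prob^*(G_n)\geq\frac12$. Put $m_t=\sup_{u\leq t}|N_u^*|$. Suppose that $Q_t<q$, and let $u$ be the last time before $t$ with $Q_u=q$, which exists since $Q_0=1$. By \eqref{eq:D}, $D$ increases on $[u,t]$, so \eqref{eq:key} gives
\begin{align*}
    \log Q_t-\log q\geq N_t^*-N_u^*\geq-2m_t.
\end{align*}
As $Q\leq1$, it follows that $|\log Q_t|\leq|\log q|+2m_t$ at all times. Using \eqref{eq:key} again, $c|D_t|\leq|\log q|+3m_t$. Hence
\begin{align}\label{eq:pathwise}
    \Delta_t\leq C(1+m_t)\qquad\text{for all }t<T_x.
\end{align}

By Doob's inequality, for $\lambda>0$ and integers $j\geq0$,
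\begin{align*}
    \prob^*\big(m_{\sigma_{n\wedge2^j}}>\lambda2^{2j/3}\big)\leq\frac{\kappa2^j/2}{\lambda^22^{4j/3}}=\frac{\kappa}{2\lambda^2}\,2^{-j/3}.
\end{align*}
Choose $\lambda=\lambda(\kappa)$ so that these bounds sum to at most $\frac12$, and suppose that none of these events occurs. Given $t\leq\sigma_n$, take the least $j\geq0$ with $R_t\leq2^j$. Then $2^j\leq2(1+R_t)$, and so $m_t\leq2\lambda(1+R_t)^{2/3}$. By \eqref{eq:pathwise}, $G_n$ occurs if $K=C(1+2\lambda)$.
\end{proof}

\section{Two-point estimate}\label{two}
\begin{prop}\label{2PE}
For every $\epsilon>0$ there is $C_\epsilon<\infty$ such that for all $1\leq x<y\leq2$ and $n\in\N$,
\begin{align*}
    \E[Y_n(x)Y_n(y)]\leq C_\epsilon(y-x)^{-\theta-\epsilon}.
\end{align*}
\end{prop}

By \eqref{eq:order}, the clock at $x$ is the first to reach $n$. The following deterministic lemma bounds the martingale at $y$ at that moment.

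\begin{lem}\label{freeze}
For every $\epsilon>0$ there is $C_\epsilon<\infty$ such that for all $1\leq x<y\leq2$ and $n\in\N$,
\begin{align*}
    M_{\sigma_n(x)}(y)\leq C_\epsilon(y-x)^{-\theta-\epsilon}\qquad\text{on }G_n(x)\cap G_n(y).
\end{align*}
\end{lem}
\begin{proof}
Write $h=y-x$ and $\sigma=\sigma_n(x)$. Choose $\epsilon'\in(0,q)$ with $(\theta q+\epsilon')/(q-\epsilon')\leq\theta+\epsilon$. Let $t\leq\sigma$. Since $g_t'$ is nondecreasing on $[x,y]$,
\begin{align*}
    f_t(y)\geq g_t(y)-g_t(x)\geq h\,g_t'(x).
\end{align*}
Therefore, by \eqref{eq:exp} and \eqref{eq:D},
\begin{align*}
    \frac{f_t(x)}{f_t(y)}\leq\frac{f_t(x)}{h\,g_t'(x)}=\frac{xe^{-S_t(x)}}{h\,Q_t(x)}\leq\frac2h\,e^{-qR_t(x)+\Delta_t(x)}\leq\frac{C_\epsilon}{h}\,e^{-(q-\epsilon')R_t(x)},
\end{align*}
where the last step uses $G_n(x)$ and $\psi(r)=o(r)$. The ratio on the left is also at most $1$, and by the definition of $R$ it is the ratio of the speeds of the two clocks. Substituting $r=R_t(x)$, we get
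\begin{align*}
    R_\sigma(y)=\int_0^\sigma\frac{f_t(x)}{f_t(y)}\,dR_t(x)\leq\int_0^\infty\min\Big\{1,\frac{C_\epsilon}{h}e^{-(q-\epsilon')r}\Big\}\,dr\leq\frac{\log(1/h)}{q-\epsilon'}+C_\epsilon.
\end{align*}
Finally, $\sigma\leq\sigma_n(y)$, so $\Delta_\sigma(y)\leq\psi(R_\sigma(y))$ on $G_n(y)$. By \eqref{eq:size},
\[
    \log M_\sigma(y)\leq(\theta q+\epsilon')R_\sigma(y)+C_\epsilon\leq(\theta+\epsilon)\log(1/h)+C_\epsilon.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{2PE}]
Let $\sigma=\sigma_n(x)$, let $\Lambda=C_\epsilon(y-x)^{-\theta-\epsilon}$ be the bound in Lemma \ref{freeze}, and let $A=\{M_\sigma(y)\leq\Lambda\}$. Then $A\in\mathscr{F}_\sigma$ and $G_n(x)\cap G_n(y)\subset A$. Since $\sigma\leq\sigma_n(y)$, optional stopping for the martingale at $y$ gives
\[
    \E[Y_n(x)Y_n(y)]\leq\E\big[M_\sigma(x)1_AM_{\sigma_n(y)}(y)\big]=\E\big[M_\sigma(x)1_AM_\sigma(y)\big]\leq\Lambda\,\E[M_\sigma(x)]=\Lambda.\qedhere
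\]
\end{proof}

\section{Dimension spectrum}\label{dimsec}
Write $d=d(\beta)=1-\theta$. Theorem \ref{main} is the combination of Theorems \ref{UB} and \ref{LB} below; when $d=0$, only the first is needed.

\subsection{Upper bound}
\begin{thm}\label{UB}
Almost surely, $\dim_HV_\beta\leq d$ if $d\geq0$, and $V_\beta=\emptyset$ if $d<0$.
\end{thm}
\begin{proof}
Fix $k\in\N$ and $\epsilon>0$, and let
\begin{align*}
    Z_n=\Big\{y\in e^{-n}\Z\cap(0,k+1]:\ \sup_{t<T_y}M_t(y)\geq e^{(\theta-\epsilon)n}\Big\}.
\end{align*}
By the maximal inequality for the nonnegative martingales $M_{t\wedge\sigma_r}(y)$, with $r\to\infty$, each grid point belongs to $Z_n$ with probability at most $e^{-(\theta-\epsilon)n}$. Thus $\E[\#Z_n]\leq(k+1)e^{(d+\epsilon)n}$, and almost surely
\begin{align}\label{eq:sum}
    \sum_{n\geq1}e^{-(d+2\epsilon)n}\,\#Z_n<\infty.
\end{align}

We claim that every $x\in V_\beta\cap(0,k]$ is within distance $e^{-n}$ of a point of $Z_n$ for infinitely many $n$. By Lemma \ref{char} and \eqref{eq:dS}, there is a sequence of times $t\uparrow T_x$ at which $Q_t(x)\geq q/2$. For each such $t$, let $n$ be the least integer with $e^{-n}\leq\delta_t(x)/2$, and pick $y\in e^{-n}\Z\cap[x,x+e^{-n}]$. Along this sequence, $n=S_t(x)+O(1)\to\infty$. By Lemma \ref{koebe}, \eqref{eq:exp} and \eqref{eq:mono},
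\begin{align*}
    R_t(y)=R_t(x)+O(1),\qquad S_t(y)=S_t(x)+O(1),\qquad q/2\leq Q_t(y)\leq1.
\end{align*}
Since $S_t(x)/R_t(x)\to q$, we obtain $qR_t(y)=n+o(n)$ and $\Delta_t(y)=o(n)$. Now \eqref{eq:size} gives $\log M_t(y)=\theta n+o(n)$. So $y\in Z_n$ for all late enough terms of the sequence, which proves the claim.

If $d\geq0$, the claim and \eqref{eq:sum} show that $V_\beta\cap(0,k]$ has zero $(d+2\epsilon)$-dimensional Hausdorff measure, and we let $\epsilon\to0$. If $d<0$, take $\epsilon=-d/2$. Then \eqref{eq:sum} says that $Z_n$ is empty for all large $n$, so $V_\beta\cap(0,k]$ is empty. In both cases we conclude by letting $k\to\infty$.
\end{proof}

\subsection{Lower bound}
For a finite measure $\nu$ on $[1,2]$, let $|\nu|$ be its mass and $I_\gamma(\nu)=\iint|x-y|^{-\gamma}\,d\nu(x)\,d\nu(y)$ its $\gamma$-energy. We use the energy criterion \cite[Chapter 8]{Mat95}: if $|\nu|>0$ and $I_\gamma(\nu)<\infty$, then the support of $\nu$ has Hausdorff dimension at least $\gamma$.

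\begin{thm}\label{LB}
If $0<\gamma<d$, then almost surely $\dim_HV_\beta\geq\gamma$.
\end{thm}
\begin{proof}
Let $\nu_n(dx)=Y_n(x)\,dx$ on $[1,2]$. By Proposition \ref{1PE}, and by Proposition \ref{2PE} with $\epsilon<d-\gamma$, there is a constant $J<\infty$ such that for all $n$,
\begin{align*}
    \E\big[|\nu_n|\big]\geq\tfrac12,\qquad\E\big[|\nu_n|^2\big]\leq\E[I_\gamma(\nu_n)]\leq J.
\end{align*}
The Cauchy--Schwarz inequality gives $\prob(|\nu_n|\geq\frac14)\geq1/(16J)$, and Markov's inequality gives $\prob(I_\gamma(\nu_n)>32J^2)\leq1/(32J)$. Hence the event
\begin{align*}
    F=\big\{|\nu_n|\geq\tfrac14\text{ and }I_\gamma(\nu_n)\leq32J^2\text{ for infinitely many }n\big\}
\end{align*}
has probability at least $1/(32J)$. On $F$, these measures have bounded mass, so a subsequence $\nu_{n_j}$ of them converges weakly to a measure $\nu$ with $|\nu|\geq\frac14$. By lower semicontinuity of the energy, $I_\gamma(\nu)<\infty$.

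Let $x$ be in the support of $\nu$. There are points $x_j\to x$ with $Y_{n_j}(x_j)>0$, so that $G_{n_j}(x_j)$ occurs. Fix $t<T_x$. For large $j$ we have $x_j>r_t$, and $R_t(x_j)\to R_t(x)<\infty$. So for large $j$ we have $t\leq\sigma_{n_j}(x_j)$, and hence $\Delta_t(x_j)\leq\psi(R_t(x_j))$. Passing to the limit,
\begin{align*}
    |qR_t(x)-S_t(x)|\leq\psi(R_t(x))\qquad\text{for all }t<T_x.
\end{align*}
By Lemma \ref{char}, $x\in V_\beta$. Thus $\dim_HV_\beta\geq\gamma$ on $F$.

It remains to pass from positive probability to probability one. The scaling map $(\Theta B)_t=\frac12B_{4t}$ preserves Wiener measure and is ergodic, since it acts as a time shift on the mixing stationary Ornstein--Uhlenbeck process $(e^{-u/2}B_{e^u})_{u\in\R}$. Almost surely, therefore, $\Theta^kB\in F$ for some $k\geq0$. Replacing $B$ by $\Theta B$ replaces $R_t(x)$ and $S_t(x)$ by $R_{4t}(2x)$ and $S_{4t}(2x)$, so by Lemma \ref{char} it replaces $V_\beta$ by $\frac12V_\beta$. This does not change the dimension, and the theorem follows.
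\end{proof}

\begin{thebibliography}{ABV16}

\bibitem[ABV16]{ABV16} T.~Alberts, I.~Binder and F.~Viklund. A dimension spectrum for SLE boundary collisions. \emph{Comm. Math. Phys.} 343, 2016.

\bibitem[AS08]{AS08} T.~Alberts and S.~Sheffield. Hausdorff dimension of the SLE curve intersected with the real line. \emph{Electron. J. Probab.} 13, 2008.

\bibitem[Ber17]{Ber17} N.~Berestycki. An elementary approach to Gaussian multiplicative chaos. \emph{Electron. Commun. Probab.} 22, no.~27, 2017.

\bibitem[Law05]{Law05} G.~F. Lawler. \emph{Conformally Invariant Processes in the Plane}. American Mathematical Society, 2005.

\bibitem[Law09]{Law09} G.~F. Lawler. Multifractal analysis of the reverse flow for the Schramm--Loewner evolution. In \emph{Fractal Geometry and Stochastics IV}. Birkh\"auser, 2009.

\bibitem[Law15]{Law15} G.~F. Lawler. Minkowski content of the intersection of a Schramm--Loewner evolution (SLE) curve with the real line. \emph{J. Math. Soc. Japan} 67, 2015.

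\bibitem[Mat95]{Mat95} P.~Mattila. \emph{Geometry of Sets and Measures in Euclidean Spaces}. Cambridge University Press, 1995.

\bibitem[MS16]{MS16} J.~Miller and S.~Sheffield. Imaginary geometry I: interacting SLEs. \emph{Probab. Theory Related Fields} 164, 2016.

\bibitem[MW17]{MW17} J.~Miller and H.~Wu. Intersections of SLE paths: the double and cut point dimension of SLE. \emph{Probab. Theory Related Fields} 167, 2017.

\bibitem[RY99]{RY99} D.~Revuz and M.~Yor. \emph{Continuous Martingales and Brownian Motion}. Third edition, Springer, 1999.

\bibitem[Sch20]{Sch20} L.~Schoug. A multifractal boundary spectrum for $\SLE_\kappa(\rho)$. \emph{Probab. Theory Related Fields} 178, 2020. arXiv:1905.11307.

\bibitem[SW05]{SW05} O.~Schramm and D.~B. Wilson. SLE coordinate changes. \emph{New York J. Math.} 11, 2005.

\bibitem[SZ10]{SZ10} O.~Schramm and W.~Zhou. Boundary proximity of SLE. \emph{Probab. Theory Related Fields} 146, 2010.

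\bibitem[WW15]{WW15} M.~Wang and H.~Wu. Remarks on the intersection of $\SLE_\kappa(\rho)$ curve with the real line. arXiv:1507.00218, 2015.

\end{thebibliography}

\end{document}
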